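\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lcf}{\lbrack\!\lbrack}
\newcommand{\rcf}{\rbrack\!\rbrack}
\DeclareMathOperator{\HJ}{HJ}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The Hamilton-Jacobi theorem for nonsmooth sections]
{The Hamilton-Jacobi theorem for nonsmooth sections.\\ The optimal modulus of continuity}
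\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hamilton-Jacobi equation, skew-symmetric algebroids, weak solutions, modulus of continuity, convex integration, nonholonomic systems, external forces.}
\subjclass[2020]{70H20, 70G45, 35D30, 35F50, 37J60.}

\begin{abstract}
For a hamiltonian system on a skew-symmetric algebroid with a $1$-cocycle, Balseiro, Marrero, Mart\'{\i}n de Diego and Padr\'on proved that a smooth section lifts the integral curves of the projected vector field to trajectories if and only if it solves the Hamilton-Jacobi equation. We show that this equivalence extends to sections with modulus of continuity $\omega$ if and only if $\int_0^1\omega(r)^2r^{-2}\,dr<\infty$. In particular, it holds for H\"older exponents greater than $1/2$ and fails for the exponent $1/2$. When the integral diverges, it fails for every regular system whose anchor has rank at least three: the weak solutions are then uniformly dense among all continuous sections. For anchors of constant rank at most two, the equivalence still holds at the exponent $1/2$ wherever the projected vector field does not vanish.
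\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hamilton-Jacobi theory translates a question about the trajectories of a mechanical system into a partial differential equation on its configuration space $Q$. Let $H:T^*Q\to\R$ be a hamiltonian and $\alpha$ a $1$-form on $Q$, and denote by $X_H^\alpha$ the projection to $Q$ of the hamiltonian vector field along $\alpha$. Then $\alpha$ carries the integral curves of $X_H^\alpha$ to solutions of the Hamilton equations exactly when
\[
i_{X_H^\alpha}d\alpha+d(H\circ\alpha)=0
\]
(see \cite{CGMMMR}). For $\alpha=dW$ this is the classical equation $H\circ dW=\mbox{constant}$. For the kinetic energy of a riemannian metric it is the equation $\nabla_XX=0$ of geodesic vector fields.

Balseiro, Marrero, Mart\'{\i}n de Diego and Padr\'on \cite[Theorem 3.1]{BMMP} proved this equivalence for hamiltonian systems on skew-symmetric algebroids with a $1$-cocycle. Their setting contains nonholonomic systems with affine constraints, systems with linear forces and time-dependent systems. Unlike the earlier result of \cite{LMM}, their theorem does not ask the section to be closed. Later work has enlarged the class of systems, first to fibred almost Poisson manifolds and nonlinear forces \cite{LMV}, and then, in the work of Grillo and Padr\'on \cite{GP}, to an arbitrary vector field on a fibred manifold (see \cite{ELLSZ} for a survey). So the smooth theorem is now known for every dynamical system.

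All these results keep one hypothesis: the section is differentiable. The problem itself does not impose it. For instance, the integral curves of the vector field $g(q^2)\,\partial/\partial q^1$ on $\R^n$ are geodesics for every continuous function $g$. The statement about integral curves makes sense for any continuous section. The Hamilton-Jacobi equation has a canonical meaning, as an identity of distributions, for continuous sections in the Sobolev class $H^{1/2}_{loc}$. It is then natural to ask how much regularity is needed for the two statements to agree.

Some special cases are understood. For closed forms and fibrewise convex hamiltonians, Fathi \cite{Fa} showed that $C^1$ solutions of the classical equation have Lipschitz differential. For a scalar balance law in one space variable, the relation between continuous weak solutions and characteristics was studied by Dafermos \cite{Da} and by Alberti, Bianchini and Caravenna \cite{ABC}. The invariance of a closed graph can always be restated in terms of contingent cones \cite{AF}, but this gives no information on distributional solutions. Stepanov and Trevisan \cite{ST} have obtained theorems of Frobenius type for Pfaff systems with H\"older data by means of Young integration. The equation of \cite{BMMP} is a quasilinear system, in general not in divergence form, and to our knowledge the question has not been answered for it.

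In this paper we give a complete answer in terms of the modulus of continuity $\omega$ of the section. Theorem \ref{main} says that the Hamilton-Jacobi theorem holds, for all systems, as soon as
\begin{equation}\label{dini}
\int_0^1\frac{\omega(r)^2}{r^2}\,dr<\infty .
\end{equation}
Theorem \ref{flex} says that if the integral diverges, then for every regular system whose anchor has rank at least three, \emph{any} continuous section is a uniform limit of weak solutions with modulus $\omega$. Hence the theorem fails for all these systems, and \eqref{dini} is necessary and sufficient (Corollary \ref{sharp}). For $\omega(r)=r^{1/2}(\log 1/r)^{-a}$ near $0$, for example, the theorem is true when $a>1/2$ and false when $a\le 1/2$. Theorem \ref{ranktwo} shows that the bound on the rank cannot be lowered. The first two theorems also apply to vector fields that are not hamiltonian (Remark \ref{general}).

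The proofs adapt several known ideas. Theorem \ref{main} rests on a commutator estimate in the spirit of \cite{CET,DL}. Theorem \ref{flex} is proved by convex integration, following Nash \cite{Na} and De Lellis and Sz\'ekelyhidi \cite{DS}, with phases transported by the flow as in the work of Isett \cite{Is}. Errors are cancelled by the area enclosed by small fast loops, a mechanism familiar from rough paths \cite{Ly}. To reach every modulus that violates \eqref{dini}, we share each correction among many scales, the scale $r$ taking a part of order at most $\omega(r)^2/r$. Theorem \ref{ranktwo} uses the kinetic formulation of scalar conservation laws \cite{LPT} and a gain of H\"older regularity similar to those in \cite{ACCM,CMP}.

Section \ref{sec2} recalls the geometric setting and defines the Hamilton-Jacobi equation for nonsmooth sections. Section \ref{sec3} contains the three theorems and their proofs. In Section \ref{sec4} we apply them to geodesic vector fields, to motion with friction, and to the rolling ball and the rolling disk. Section \ref{sec5} lists the questions that we leave open.

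\section{Skew-symmetric algebroids, Hamiltonian dynamics and nonsmooth sections}\label{sec2}

\subsection{Hamiltonian dynamics}

We use the notation of \cite{BMMP}. Throughout, $Q$ is a manifold of dimension $n$ and all the data of a system are smooth. Only the unknown section will be rough.

A {\it skew-symmetric algebroid} is a vector bundle $E\to Q$ with a bundle map $\rho:E\to TQ$, the {\it anchor}, and a skew-symmetric $\R$-bilinear bracket on $\Gamma(E)$ such that $\lcf\sigma,g\gamma\rcf=g\lcf\sigma,\gamma\rcf+\rho(\sigma)(g)\gamma$ for $g\in C^\infty(Q)$. Its almost differential acts on functions by $d^Eg(\sigma)=\rho(\sigma)(g)$ and on sections of $E^*$ by
\begin{equation}\label{dE}
d^E\beta(\sigma,\gamma)=\rho(\sigma)(\beta(\gamma))-\rho(\gamma)(\beta(\sigma))-\beta(\lcf\sigma,\gamma\rcf).
\end{equation}
Let $\phi\in\Gamma(E^*)$ be nowhere zero with $d^E\phi=0$. Put $V=\ker\phi$, denote its rank by $m$, and let $\mu:E^*\to V^*$ be the restriction map. A section $h$ of $\mu$ defines a {\it hamiltonian system} $(E,\lcf\cdot,\cdot\rcf,\rho,\phi,h)$.

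Define $F_h:E^*\to\R$ by $\beta-h(\mu(\beta))=F_h(\beta)\phi$. The hamiltonian vector field of $F_h$ for the linear almost Poisson structure of $E^*$ projects to a vector field $R_h$ on $V^*$, which is the dynamics of the system. A continuous section $\alpha$ of $\tau_{V^*}:V^*\to Q$ determines a continuous vector field $R_h^\alpha$ on $Q$ and a continuous section $\zeta_h^\alpha$ of $E$ through
\[
R_h^\alpha=T\tau_{V^*}\circ R_h\circ\alpha,\qquad
\beta(\zeta_h^\alpha)=\frac{d}{ds}\Big|_{s=0}F_h(h\circ\alpha+s\beta),\quad\beta\in\Gamma(E^*).
\]
Integral curves of $R_h^\alpha$ are understood to be $C^1$ curves. By Peano's theorem at least one passes through each point. For smooth $\alpha$ we write
\[
\HJ(\alpha)=\mu\circ\big(i_{\zeta_h^\alpha}d^E(h\circ\alpha)\big).
\]
The {\it Hamilton-Jacobi equation} is $\HJ(\alpha)=0$.

\subsection{Local expressions}

Take coordinates $(q^i)$ on $Q$ and a local basis $\{e_0,e_a\}_{a=1,\dots,m}$ of $E$ with $\phi(e_0)=1$ and $\phi(e_a)=0$. For $A,B\in\{0,\dots,m\}$ write $\rho(e_A)=\rho_A^i\partial_i$ and $\lcf e_A,e_B\rcf=\C_{AB}^ce_c$, where $\partial_i=\partial/\partial q^i$. If $h(q,p)=(q,-H(q,p),p)$, then (see \cite[Section 2.3]{BMMP})
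\begin{equation}\label{Rh}
R_h=Z^i(q,p)\frac{\partial}{\partial q^i}+f_b(q,p)\frac{\partial}{\partial p_b},
\end{equation}
where
\[
Z^i=\rho_0^i+\rho_a^i\frac{\partial H}{\partial p_a},\qquad
f_b=-\rho_b^i\frac{\partial H}{\partial q^i}+\Big(\C_{0b}^c+\C_{ab}^c\frac{\partial H}{\partial p_a}\Big)p_c .
\]
A section has the form $\alpha(q)=(q,u(q))$ with $u(q)\in\R^m$. We put $Z_u(q)=Z(q,u(q))$ and $f_u(q)=f(q,u(q))$. Then $R_h^\alpha=Z_u$ and $\zeta_h^\alpha=e_0+(\frac{\partial H}{\partial p_a}\circ\alpha)e_a$. When $d^E(h\circ\alpha)(\zeta_h^\alpha,e_b)$ is expanded by \eqref{dE}, the two terms containing $\rho(e_b)(u_a)$ cancel. It follows that $\HJ(\alpha)$ is represented by
\begin{equation}\label{N}
\Nc(u)=Z_u\cdot\nabla u-f_u,\qquad\mbox{where } Z_u\cdot\nabla=Z_u^i\partial_i .
\end{equation}

We say that $h$ is {\it regular} if the matrix $(\partial^2H/\partial p_a\partial p_b)$ is everywhere invertible, as it is for kinetic plus potential energy. In that case
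\begin{equation}\label{span}
\mathrm{span}\Big\{Z,\frac{\partial Z}{\partial p_1},\dots,\frac{\partial Z}{\partial p_m}\Big\}(q,p)=\rho(E_q).
\end{equation}

\subsection{The Hamilton-Jacobi equation in the sense of distributions}

The space $H^{1/2}(\R^n)$ consists of the functions $g\in L^2$ for which
\[
[g]^2:=\iint\frac{|g(x)-g(y)|^2}{|x-y|^{n+1}}\,dx\,dy=c_n\int|z|\,|\widehat g(z)|^2\,dz
\]
is finite. By Plancherel's theorem, the pairing $\langle\partial_ig_1,g_2\rangle=\int g_2\,\partial_ig_1$ extends from test functions to $H^{1/2}$, with
\begin{equation}\label{pairing}
|\langle\partial_ig_1,g_2\rangle|\le c_n^{-1}[g_1][g_2].
\end{equation}

\begin{definition}
A function or a section is of class $\Sc$ if it is continuous and locally in $H^{1/2}$. Convergence in $\Sc$ means locally uniform convergence together with convergence in $H^{1/2}_{loc}$.
\end{definition}

The mollifications of a function of class $\Sc$ converge to it in $\Sc$.

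\begin{lemma}\label{calculus}
If $\Phi(q,p)$ is smooth, then $u\mapsto\Phi(\cdot,u)$ maps $\Sc$ continuously into $\Sc$. The product $(g_1,g_2)\mapsto g_2\,\partial_ig_1$ of smooth functions has a unique continuous extension from $\Sc\times\Sc$ to distributions.
\end{lemma}

\begin{proof}
Write $\Delta g(x,y)=(g(x)-g(y))|x-y|^{-(n+1)/2}$ and let $u_k\to u$ in $\Sc$. On $B\times B$, for a relatively compact ball $B$, the functions $\Delta\Phi(\cdot,u_k)$ converge pointwise to $\Delta\Phi(\cdot,u)$. They are dominated by $C(|x-y|^{(1-n)/2}+|\Delta u_k|)$, which converges in $L^2(B\times B)$. Hence they converge in $L^2(B\times B)$, and the first assertion follows. For the second, the value of $g_2\partial_ig_1$ on a test function $\varphi$ is $\langle\partial_i(\chi g_1),\varphi g_2\rangle$, where $\chi$ is a cutoff equal to $1$ near the support of $\varphi$. This is continuous by \eqref{pairing}, and uniqueness follows by mollification.
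\end{proof}

Each term of $\HJ(\alpha)$ is either a smooth function of $(q,u)$ or a product $g_2\partial_ig_1$, where $g_1,g_2$ are such functions. So $\HJ$ has a unique continuous extension to the sections of class $\Sc$, and this is the meaning that we give to the Hamilton-Jacobi equation. By continuity, it does not depend on the coordinates and it is still represented by \eqref{N}. For the same reason, the equation $\Nc(u)=0$ may be multiplied by functions of class $\Sc$ and combined with the chain rule.

\subsection{Moduli of continuity}

A {\it modulus of continuity} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. Then $\omega(r)/r$ is nonincreasing. We put
\[
\|g\|_\omega=\sup|g|+\sup_{x\ne y}\frac{|g(x)-g(y)|}{\omega(|x-y|)},
\]
and we say that a section is of class $C^\omega$ if this norm is locally finite for its components. This class is preserved by smooth changes of coordinates and by composition with smooth maps. For $\omega(r)=r^\gamma$ we write $C^\gamma$. Since $\omega(r)/r$ is nonincreasing,
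\begin{equation}\label{D}
D(\eps):=\int_0^\eps\frac{\omega(r)^2}{r^2}\,dr\ \ge\ \frac{\omega(\eps)^2}{\eps}.
\end{equation}

\begin{lemma}\label{bump}
Let $g$ vanish outside a ball of radius $2\eps$ in $\R^n$, and suppose that $|g(x)-g(y)|\le K\omega(|x-y|)$ for all $x,y$. Then $[g]^2\le CK^2\eps^nD(\eps)$, where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
We have $|g|\le K\omega(2\eps)\le2K\omega(\eps)$. Therefore
\[
\int|g(y+z)-g(y)|^2\,dy\le CK^2\eps^n\,\omega(\min\{|z|,\eps\})^2 .
\]
Integrating against $|z|^{-n-1}dz$ gives $[g]^2\le CK^2\eps^n(D(\eps)+\omega(\eps)^2/\eps)$. Now use \eqref{D}.
\end{proof}

In particular, \eqref{dini} implies that $C^\omega\subset C^{1/2}\cap\Sc$.

\section{Hamilton-Jacobi equation and the optimal modulus of continuity}\label{sec3}

\subsection{The Hamilton-Jacobi theorem}

Our first result contains Theorem 3.1 of \cite{BMMP}, since smooth sections are of class $C^\omega$ for $\omega(r)=r$.

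\begin{theorem}\label{main}
Let $(E,\lcf\cdot,\cdot\rcf,\rho,\phi,h)$ be a hamiltonian system and let $\omega$ be a modulus of continuity with $\int_0^1\omega(r)^2r^{-2}dr<\infty$. For a section $\alpha$ of $V^*$ of class $C^\omega$, the following statements are equivalent:
\begin{enumerate}
\item[$(i)$] For every integral curve $c$ of $R_h^\alpha$, the curve $\alpha\circ c$ is an integral curve of $R_h$.
\item[$(ii)$] The Hamilton-Jacobi equation
\[
\mu\circ\big(i_{\zeta_h^\alpha}d^E(h\circ\alpha)\big)=0
\]
holds in the sense of distributions.
\end{enumerate}
\end{theorem}

We refer to these statements as $(i)$ and $(ii)$ for any section of class $\Sc$. Both are local, so we work in a chart. Fix a smooth kernel $\vartheta\ge0$ of integral $1$ supported in the unit ball, and put $\vartheta_\eps(z)=\eps^{-n}\vartheta(z/\eps)$. We need two preliminary results.

\begin{lemma}\label{lift}
Suppose that, near each point, there are smooth maps $u_\eps$ such that $u_\eps\to u$ and $Z_u\cdot\nabla u_\eps\to f_u$ uniformly. Then $(i)$ holds.
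\end{lemma}

\begin{proof}
If $\dot c=Z_u(c)$, then $\frac{d}{dt}u_\eps(c)=(Z_u\cdot\nabla u_\eps)(c)$ converges uniformly to $f_u(c)$. Hence $u\circ c$ is $C^1$ with derivative $f(c,u\circ c)$. So $(c,u\circ c)$ is an integral curve of \eqref{Rh}.
\end{proof}

\begin{proposition}\label{onetwo}
For sections of class $C^{1/2}\cap\Sc$, statement $(i)$ implies statement $(ii)$.
\end{proposition}

\begin{proof}
Fix a test function $\varphi$. All the estimates are made in a compact neighborhood of its support. Put $T=\sqrt\eps$, $u_\eps=u*\vartheta_\eps$ and $Z_\eps=Z_u*\vartheta_\eps$, and let $\psi_s$ be the flow of $Z_\eps$. We have $|Z_\eps-Z_u|\le CT$ and $|\nabla Z_\eps|\le C/T$. Thus, for $0\le s\le T$, the Jacobian of $\psi_s$ lies between two positive constants. Moreover, by Gronwall's lemma, there is a constant $L\ge1$ such that
\begin{equation}\label{gronwall}
|\psi_s(x)-c(s)|\le L\eps,\qquad 0\le s\le T,
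\end{equation}
for any integral curve $c$ of $Z_u$ with $c(0)=x$. Define
\[
\Theta_\eps(x)=T+\frac1T\osc_{\overline B(x,L\eps)}u .
\]
These functions are uniformly bounded, and $|\nabla Z_\eps|\le C\Theta_\eps/T$.

We claim that $\Theta_\eps\to0$ in $L^1$. Let $\lambda>0$ and suppose that the oscillation above is at least $\lambda T$. Since $u\in C^{1/2}$, the ball $B_x=B(x,(L+1)\eps)$ contains two balls of radius $c_\lambda\eps$ such that the values of $u$ on one differ by at least $\lambda T/2$ from its values on the other. Hence
\[
I_\eps(x):=\iint_{B_x\times B_x}\frac{|u(y)-u(z)|^2}{|y-z|^{n+1}}\,dy\,dz\ \ge\ c'_\lambda\,\eps^n,
\]
with $c'_\lambda>0$. On the other hand, $\int I_\eps\,dx$ is at most $C\eps^n$ times the integral of the same integrand over $\{|y-z|\le2(L+1)\eps\}$. This is $o(\eps^n)$ because $u\in H^{1/2}_{loc}$. So $\Theta_\eps\to0$ in measure, and the claim follows.

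By $(i)$, $u(c(s))=u(x)+sf_u(x)+O(s^2)$. Together with \eqref{gronwall}, this gives
\[
|u_\eps(\psi_s(x))-u_\eps(x)-sf_u(x)|\le CT\big(\Theta_\eps(x)+\Theta_\eps(\psi_s(x))\big),\qquad0\le s\le T .
\]
Let $v_\eps=T^{-1}\int_0^T(u_\eps\circ\psi_s-u_\eps)\,ds$. Then $|v_\eps|\le CT$ and
\[
Z_\eps\cdot\nabla(u_\eps+v_\eps)=\frac{u_\eps\circ\psi_T-u_\eps}{T}\longrightarrow f_u\quad\mbox{in }L^1 .
\]
In addition,
\[
\Big|\int\varphi\,Z_\eps\cdot\nabla v_\eps\Big|=\Big|\int\mathrm{div}(\varphi Z_\eps)\,v_\eps\Big|\le C\int\Theta_\eps\longrightarrow0 .
\]
Hence $\int\varphi\,Z_\eps\cdot\nabla u_\eps\to\int\varphi f_u$. By Lemma \ref{calculus}, $Z_\eps\cdot\nabla u_\eps\to Z_u\cdot\nabla u$ as distributions. Therefore $\Nc(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $C^\omega\subset C^{1/2}\cap\Sc$, Proposition \ref{onetwo} shows that $(i)$ implies $(ii)$.

Assume $(ii)$ and put $u_\eps=u*\vartheta_\eps$. Let $x$ range over a compact set and let $\eps$ be small. Testing $\Nc(u)=0$ with $\vartheta_\eps(x-\cdot)$, we obtain
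\begin{equation}\label{commutator}
(f_u*\vartheta_\eps)(x)-Z_u(x)\cdot\nabla u_\eps(x)=\langle\partial_iu,g_2^i\rangle,
\qquad g_2=(Z_u-Z_u(x))\,\vartheta_\eps(x-\cdot).
\end{equation}
Let $\chi$ be a cutoff equal to $1$ on $B(0,3/2)$ and supported in $B(0,2)$. On the right of \eqref{commutator} we may replace $u$ by $g_1=(u-u(x))\,\chi((\cdot-x)/\eps)$, because $u-g_1$ is constant near the support of $g_2$. Now $\omega(\eps)\min\{1,r/\eps\}\le\omega(r)$ for all $r$. So $g_1$ and $g_2$ satisfy the hypothesis of Lemma \ref{bump}, with $K=C$ and $K=C\eps^{-n}$ respectively. By \eqref{pairing}, the right side of \eqref{commutator} is bounded by $CD(\eps)$, which tends to $0$. Thus $Z_u\cdot\nabla u_\eps\to f_u$ locally uniformly, and Lemma \ref{lift} gives $(i)$.
\end{proof}

\begin{corollary}\label{unique}
Let $\omega$ satisfy \eqref{dini} and let $\alpha$ be a solution of the Hamilton-Jacobi equation of class $C^\omega$. Then exactly one maximal integral curve of $R_h^\alpha$ passes through each point of $Q$, and this curve is smooth.
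\end{corollary}

\begin{proof}
By $(i)$, any integral curve through $q$ is the projection of the integral curve of the smooth vector field $R_h$ through $\alpha(q)$.
\end{proof}

\subsection{Optimality of the modulus}

We now prove that no weaker modulus will do. Fix a bundle norm on $V^*$.

\begin{theorem}\label{flex}
Let $(E,\lcf\cdot,\cdot\rcf,\rho,\phi,h)$ be a hamiltonian system with $h$ regular and $\dim\rho(E_q)\ge3$ for all $q\in Q$. Let $\omega$ be a modulus of continuity with $\int_0^1\omega(r)^2r^{-2}dr=\infty$.
\begin{enumerate}
\item[$(a)$] For every continuous section $\alpha_0$ of $V^*$ and every $\eps>0$, there is a solution $\alpha$ of the Hamilton-Jacobi equation, of class $C^\omega\cap\Sc$, such that $|\alpha-\alpha_0|\le\eps$ on $Q$.
\item[$(b)$] There are sections of class $C^\omega\cap\Sc$ that satisfy $(ii)$ but not $(i)$.
\end{enumerate}
\end{theorem}

We fix such an $\omega$ until the end of the proof. The first lemma selects the scales. It uses a standard discretization of concave moduli, which goes back to Oskolkov \cite{Os}.

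\begin{lemma}\label{scales}
Given $\Lambda\ge2$ and $\delta>0$, there are finitely many positive numbers $a_k,r_k$, $1\le k\le J$, such that, with $b_k=a_k/r_k$ and $b_0=1$,
\[
a_k\le\delta\,\omega(r_k),\qquad a_{k+1}\le a_k/\Lambda,\qquad b_k\ge\Lambda b_{k-1},\qquad\sum_{k=1}^Ja_kb_k=1 .
\]
\end{lemma}

\begin{proof}
We may replace $\omega$ by $\min\{\omega(r),\sqrt r\}$. Indeed, the new modulus either equals $\omega$ near $0$ or equals $\sqrt r$ at arbitrarily small $r$. In the second case its integral still diverges, by \eqref{D}. So assume $\omega(r)^2\le r$.

The divergence of the integral forces $\omega(r)/r\to\infty$ as $r\to0$. Put $s_1=1$, and let $s_{k+1}$ be the largest $r<s_k$ such that
\[
\omega(r)\le\frac{\omega(s_k)}{\Lambda}\qquad\mbox{and}\qquad\frac{\omega(r)}{r}\ge\Lambda\frac{\omega(s_k)}{s_k}.
\]
Then $s_{k+1}\le s_k/\Lambda^2$, and one of the two inequalities is an equality at $r=s_{k+1}$. If it is the first, then
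\[
\int_{s_{k+1}}^{s_k}\frac{\omega(r)^2}{r^2}\,dr\le\frac{\omega(s_k)^2}{s_{k+1}}=\Lambda^2\,\frac{\omega(s_{k+1})^2}{s_{k+1}} .
\]
If it is the second, then $\omega(r)/r\le\Lambda\omega(s_k)/s_k$ on $[s_{k+1},s_k]$, and the same integral is at most $\Lambda^2\omega(s_k)^2/s_k$. Hence $\sum_k\omega(s_k)^2/s_k=\infty$, and each term is at most $1$.

Choose $k_0$ with $\omega(s_{k_0})/s_{k_0}\ge\Lambda(\delta^{-2}+1)^{1/2}$ and put $r_k=s_{k_0+k-1}$. Choose $J$ so that $S=\sum_{k=1}^J\omega(r_k)^2/r_k$ lies in $[\delta^{-2},\delta^{-2}+1]$. The numbers $a_k=\omega(r_k)/\sqrt S$ have the required properties.
\end{proof}

Next, let $\Omega\subset\R^n$ be a bounded open set whose closure lies in a chart, and let $M>0$. By \eqref{span}, the linear map
\begin{equation}\label{singular}
\xi\in\R^n\longmapsto\big(\xi\cdot Z(q,p),\ \xi\cdot\partial_pZ(q,p)\big)\in\R\times\R^m
\end{equation}
has rank at least three. So its third singular value has a lower bound $c_0>0$ for $q\in\overline\Omega$ and $|p|\le M$. The following lemma is the main step.

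\begin{lemma}\label{ball}
Let $u:\overline\Omega\to\R^m$ be smooth with $|u|\le M$. Let $q_0\in\Omega$ be a point at which $Z_u\ne0$ and $\Nc(u)\ne0$. Then, for every sufficiently small ball $B$ centered at $q_0$ and every $\delta>0$, there is $w\in C_c^\infty(B;\R^m)$ with
\[
\|w\|_\omega\le\delta,\qquad[w]^2\le C_0\int_B|\Nc(u)|,\qquad\int_B|\Nc(u+w)|\le\frac34\int_B|\Nc(u)| .
\]
The constant $C_0$ depends only on $n$ and $c_0$.
\end{lemma}

\begin{proof}
{\it Step 1: the loop.} Put $G=\Nc(u)(q_0)$. At $(q_0,u(q_0))$ there is a three-dimensional space of vectors $\xi$ whose images under \eqref{singular} have length at least $c_0|\xi|$. Imposing two linear conditions, we find in it a unit vector $\xi$ such that $\ell=\xi\cdot\partial_pZ(q_0,u(q_0))\in\R^m$ satisfies
\[
\xi\cdot Z_u(q_0)=0,\qquad\ell\cdot G=0,\qquad|\ell|\ge c_0 .
\]
Consider the loop
\[
W(s)=\Big(\frac{|G|}{10|\ell|}\Big)^{1/2}\Big(\frac{\ell}{|\ell|}\cos s-20\,\frac{G}{|G|}\sin s\Big).
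\]
Both $|W|$ and $|W'|$ are at most $A:=(40|G|/c_0)^{1/2}$. A direct computation gives
\[
P(s):=G+(\ell\cdot W(s))\,W'(s)=-G\cos2s-\frac{|G|}{20}\frac{\ell}{|\ell|}\sin2s .
\]
So the mean of $|P|$ over a period is at most $\frac2\pi\cdot\frac{21}{20}|G|<0.67|G|$.

\smallskip
{\it Step 2: the perturbation.} After a rigid motion, we may assume that $q_0=0$, that $q=(t,x)\in\R\times\R^{n-1}$, that $Z_u(0)$ is a positive multiple of $\partial_t$, and that $\xi=\nabla x^1$. Let $B$ have radius $\sigma$. We take $\sigma$ so small that the double ball $2B$ lies in $\Omega$ and the $t$-component of $Z_u$ exceeds $|Z_u(0)|/2$ on it. Choose $\chi\in C_c^\infty(B;[0,1])$ such that the mean of $1-\chi^2$ over $B$ is less than $0.01$. Choose a smooth $1$-periodic function $\kappa:\R\to[0,1]$, vanishing near the integers, such that the mean of $1-\kappa^2$ is less than $0.01$.

Let $\Lambda$ be large, and apply Lemma \ref{scales} with $\delta'=\delta/(20A)$ in place of $\delta$. Put $\eta_k=a_kb_k$ and $T_k=(b_{k-1}b_k)^{-1/2}$. Then $\sum\eta_k=1$, $r_k\le\Lambda^{-2}$ and
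\begin{equation}\label{parameters}
a_k\le a_kb_{k-1}\le\frac{\eta_k}{\Lambda},\qquad T_k\le T_kb_{k-1}\le\Lambda^{-1/2},\qquad\frac{a_k}{T_k}\le\Lambda^{-1/2}\eta_k .
\end{equation}
In the rest of the proof, the constants in $O(\cdot)$ do not depend on $\sigma$, $\delta$, $\Lambda$ or $k$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $\Lambda\to\infty$, for fixed $\sigma$, uniformly in $k$ and $q$.

We construct inductively maps $w_k\in C_c^\infty(B;\R^m)$ with
\begin{equation}\label{induction}
|w_k|\le Aa_k,\qquad|\nabla w_k|\le3Ab_k,
\end{equation}
and we put $u_0=u$ and $u_k=u_{k-1}+w_k$. Suppose that $w_1,\dots,w_{k-1}$ are given. Then $|u_{k-1}-u|\le A/\Lambda$ and $|\nabla u_{k-1}|=O(b_{k-1})$. So, on $2B$, the vector field $Z_{u_{k-1}}$ is a positive multiple of $\partial_t+v\cdot\nabla_x$, where
\[
|v|=O(\sigma)+o(1),\qquad|\nabla v|=O(b_{k-1}).
\]
Let $q\in B$ lie in a slab $jT_k<t<(j+1)T_k$, $j\in\mathbb Z$. Follow the integral curve of $\partial_t+v\cdot\nabla_x$ from $q$ back to the hyperplane $t=jT_k$. It stays in $2B$, since $T_k=o(1)$. Let $\theta_k(q)$ be the $x^1$-coordinate of its endpoint. The function $\theta_k$ is smooth in each slab and satisfies $\partial_t\theta_k+v\cdot\nabla_x\theta_k=0$. Since $T_k|\nabla v|=o(1)$, Gronwall's lemma gives $\nabla_x\theta_k=\nabla_xx^1+o(1)$. Hence
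\begin{equation}\label{phase}
Z_{u_{k-1}}\cdot\nabla\theta_k=0,\qquad\frac{\partial\theta_k}{\partial x^1}=1+o(1),\qquad\nabla\theta_k=\xi+O(\sigma)+o(1).
\end{equation}
Define
\[
\chi_k(q)=\chi(q)\,\kappa(t/T_k),\qquad w_k=a_k\,\chi_k\,W(\theta_k/r_k).
\]
The map $w_k$ is smooth, because $\chi_k$ vanishes near the walls of the slabs. By \eqref{parameters}, $a_k|\nabla\chi_k|=o(1)\eta_k$, so that
\begin{equation}\label{gradient}
\nabla w_k=b_k\,\chi_k\,W'(\theta_k/r_k)\otimes\nabla\theta_k+o(1)\eta_k .
\end{equation}
For $\sigma$ small and then $\Lambda$ large, independently of $k$, we have $|\nabla\theta_k|\le2$ and \eqref{induction} holds. This completes the induction. Put $w=\sum_{k=1}^Jw_k$.

\smallskip
{\it Step 3: the new error.} We have
\begin{align*}
\Nc(u_k)-\Nc(u_{k-1})={}&Z_{u_{k-1}}\cdot\nabla w_k+(Z_{u_k}-Z_{u_{k-1}})\cdot\nabla u_{k-1}-(f_{u_k}-f_{u_{k-1}})\\
&+(Z_{u_k}-Z_{u_{k-1}})\cdot\nabla w_k .
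\end{align*}
The first term is $o(1)\eta_k$ by \eqref{phase} and \eqref{gradient}. The second and third are $O(a_kb_{k-1})$, which is $o(1)\eta_k$ by \eqref{parameters}. For the fourth, note that
\[
Z_{u_k}-Z_{u_{k-1}}=\partial_pZ(0,u(0))\,w_k+(O(\sigma)+o(1))\,a_k .
\]
By \eqref{phase} and \eqref{gradient}, the fourth term therefore equals
\[
\eta_k\,\chi_k^2\,\big((\ell\cdot W)W'\big)(\theta_k/r_k)+(O(\sigma)+o(1))\,\eta_k .
\]
We sum over $k$ and use $\Nc(u)=G+O(\sigma)$ and $\sum\eta_k=1$. This gives, on $B$,
\[
\Nc(u+w)=\sum_k\eta_k\Big((1-\chi_k^2)\,G+\chi_k^2\,P(\theta_k/r_k)\Big)+O(\sigma)+o(1).
\]
Since $T_k=o(1)$, the mean of $1-\chi_k^2$ over $B$ is at most $0.02+o(1)$. On each chord of $B$ parallel to the $x^1$-axis and contained in a slab, we may take $\theta_k$ as the variable of integration, by \eqref{phase}. Since $r_k=o(1)$, it follows that the mean of $|P(\theta_k/r_k)|$ over $B$ is at most $0.67|G|+o(1)$. Thus the mean of $|\Nc(u+w)|$ over $B$ is at most $0.69|G|+O(\sigma)+o(1)$, while the mean of $|\Nc(u)|$ is $|G|+O(\sigma)$. This proves the last inequality of the lemma, for $\sigma$ small and then $\Lambda$ large.

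\smallskip
{\it Step 4: the norms.} First, $|w|\le A/\Lambda\le\delta/2$ for large $\Lambda$. Let $d=|q-q'|>0$. By \eqref{induction},
\[
|w(q)-w(q')|\le2A\sum_{r_k\le d}a_k+3Ad\sum_{r_k>d}b_k .
\]
Each sum is at most twice its largest term. We have $a_k\le\delta'\omega(d)$ if $r_k\le d$, and $b_k\le\delta'\omega(d)/d$ if $r_k>d$. So the right side is at most $10A\delta'\omega(d)=\delta\omega(d)/2$, and $\|w\|_\omega\le\delta$. Finally, by Plancherel's theorem and \eqref{induction},
\[
[w]^2\le2c_n\sum_{j\le k}\|\nabla w_j\|_{L^2}\|w_k\|_{L^2}\le12\,c_nA^2|B|\sum_ka_kb_k=\frac{480\,c_n}{c_0}\,|G|\,|B| ,
\]
and $|G||B|\le2\int_B|\Nc(u)|$ when $\sigma$ is small.
\end{proof}

\begin{proposition}\label{domain}
Let $u:\overline\Omega\to\R^m$ be smooth and let $0<\delta<1$. There is a sequence $w^{(j)}\in C_c^\infty(\Omega;\R^m)$, with $\|w^{(j)}\|_\omega\le\delta$, that converges for $\|\cdot\|_\omega$ and in $H^{1/2}(\R^n)$, and such that $\Nc(u+w^{(j)})\to0$ in $L^1(\Omega)$.
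\end{proposition}

\begin{proof}
Fix $M=\sup|u|+1$, and with it $c_0$ and $C_0$. Let $v:\overline\Omega\to\R^m$ be smooth with $\sup|v|<M$, and put $\Ec=\int_\Omega|\Nc(v)|$. We claim that for every $\delta_1>0$ there is $w\in C_c^\infty(\Omega;\R^m)$ with
\begin{equation}\label{stage}
\|w\|_\omega\le\delta_1,\qquad[w]^2\le(2+5C_0)\Ec,\qquad\int_\Omega|\Nc(v+w)|\le\frac78\Ec .
\end{equation}

If $\Ec=0$, take $w=0$. Otherwise choose an open set $\Omega'\Subset\Omega$ with $\int_{\Omega'}|\Nc(v)|>\frac34\Ec$, and $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $\Omega'$. The derivative $\partial_pZ$ never vanishes, so for each $q$ the zero set of $Z(q,\cdot)$ is a null set. By Fubini's theorem, for almost every $p\in\R^m$ the map $\tilde v=v+\chi p$ satisfies $Z_{\tilde v}\ne0$ almost everywhere in $\Omega'$. Take such a $p$, so small that $\sup|\tilde v|<M$, $\|\chi p\|_\omega\le\delta_1/2$, $[\chi p]^2\le\Ec$ and
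\[
\int_\Omega|\Nc(\tilde v)|\le\frac{17}{16}\Ec,\qquad\int_{\Omega'}|\Nc(\tilde v)|>\frac34\Ec .
\]
By Vitali's covering theorem, there are finitely many disjoint balls $B_\nu\subset\Omega'$, to each of which Lemma \ref{ball} applies for $\tilde v$, such that $\sum_\nu\int_{B_\nu}|\Nc(\tilde v)|\ge\frac34\Ec$. Let $w_\nu$ be the maps given by that lemma, with $\sum_\nu\|w_\nu\|_\omega\le\delta_1/2$, and put $w=\chi p+\sum_\nu w_\nu$. Then
\[
\int_\Omega|\Nc(v+w)|\le\frac{17}{16}\Ec-\frac14\cdot\frac34\Ec=\frac78\Ec .
\]
For any two points $x,y$, at most two of the differences $w_\nu(x)-w_\nu(y)$ are nonzero. Hence $[\sum_\nu w_\nu]^2\le2\sum_\nu[w_\nu]^2\le\frac{17}{8}C_0\Ec$. This proves \eqref{stage}.

Now put $w^{(0)}=0$, and obtain $w^{(j+1)}-w^{(j)}$ from \eqref{stage} with $v=u+w^{(j)}$ and $\delta_1=2^{-j-1}\delta$. The condition $\sup|v|<M$ is preserved. The errors in $L^1$ decay geometrically, and so do the norms of the increments in both spaces.
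\end{proof}

\begin{proof}[Proof of Theorem \ref{flex}]
$(a)$ By uniform approximation we may assume that $\alpha_0$ is smooth. Take a locally finite cover of $Q$ by coordinate balls $U_1,U_2,\dots$, each with compact closure in a chart over which $E$ has an adapted basis. The open sets $\Omega_l=U_l\setminus\bigcup_{l'<l}\overline{U_{l'}}$ are disjoint, and their union has null complement. Apply Proposition \ref{domain} to $\alpha_0$ in each $\Omega_l$, with $\delta$ so small that the perturbations $w_l^{(j)}$ have bundle norm at most $\eps$. The sections
\[
\alpha_j=\alpha_0+\sum_lw_l^{(j)}
\]
are smooth, since the sum is locally finite. They converge in $\Sc$ to a section $\alpha$ of class $C^\omega\cap\Sc$ with $|\alpha-\alpha_0|\le\eps$. Moreover, $\HJ(\alpha_j)\to0$ in $L^1_{loc}$. By Lemma \ref{calculus}, $\HJ(\alpha)=0$.

$(b)$ At a point $(q,p)$ with $Z(q,p)\ne0$ we can prescribe the first derivatives of $u$ so that $\Nc(u)(q)\ne0$. So there is a smooth section $\alpha_0$ with $\HJ(\alpha_0)(q)\ne0$. By $(a)$, it is the uniform limit of solutions $\alpha^k$ of class $C^\omega\cap\Sc$. Suppose that all of them satisfy $(i)$. By Peano's theorem, the vector fields $R_h^{\alpha^k}$ have integral curves $c_k$ through $q$ defined on a common interval. The curves $\alpha^k\circ c_k$ are integral curves of $R_h$, and for small times they converge to the integral curve through $\alpha_0(q)$. That curve then lies in the image of $\alpha_0$. So $R_h$ is tangent to this image at $\alpha_0(q)$, which by \eqref{Rh} and \eqref{N} means that $\HJ(\alpha_0)(q)=0$. This is a contradiction.
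\end{proof}

Theorems \ref{main} and \ref{flex} together give the exact range of validity of the Hamilton-Jacobi theorem.

\begin{corollary}\label{sharp}
For a modulus of continuity $\omega$, the following statements are equivalent:
\begin{enumerate}
\item[$(a)$] $\int_0^1\omega(r)^2r^{-2}\,dr<\infty$.
\item[$(b)$] For every hamiltonian system, $(i)$ and $(ii)$ are equivalent for all sections of class $C^\omega\cap\Sc$.
\item[$(c)$] For at least one hamiltonian system with $h$ regular and anchor of rank at least three everywhere, $(ii)$ implies $(i)$ for all sections of class $C^\omega\cap\Sc$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{general}
The proof of Theorem \ref{main} uses only the smoothness of $Z$ and $f$. So it applies, in fibred charts, to any smooth vector field on a fibred manifold. In that case $\Nc(u)=0$ is the Hamilton-Jacobi equation of \cite{GP}, which includes nonlinear forces and nonlinear constraints. Likewise, Theorem \ref{flex} holds for any smooth vector field on a vector bundle for which the span on the left of \eqref{span} has dimension at least three everywhere.
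\end{remark}

\subsection{Anchors of rank at most two}

The modulus $\sqrt r$ violates \eqref{dini}. Nevertheless, it suffices when the anchor has small rank. No regularity of $h$ is assumed here.

\begin{theorem}\label{ranktwo}
Let $(E,\lcf\cdot,\cdot\rcf,\rho,\phi,h)$ be a hamiltonian system whose anchor has constant rank at most two. Let $\alpha$ be a section of $V^*$ of class $C^{1/2}\cap\Sc$ such that $R_h^\alpha$ has no zeros. Then $(i)$ and $(ii)$ are equivalent.
\end{theorem}

\begin{proof}
By Proposition \ref{onetwo}, it is enough to assume $(ii)$ and prove $(i)$ near a given point $q_0$. Suppose that the rank is two. Choose a smooth local frame $X,Y$ of $\rho(E)$ with $X(q_0)=Z_u(q_0)$, and coordinates in which $Y=\partial_1$. Near $(q_0,u(q_0))$ we can write $Z=\lambda\,(X+\nu\,\partial_1)$, where $\lambda>0$ and $\nu$ are smooth functions of $(q,p)$. Put $v(q)=\nu(q,u(q))$. Dividing the equation $\Nc(u)=0$ by $\lambda(q,u)$ and using the chain rule, we get
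\begin{equation}\label{reduced}
(X+v\,\partial_1)u=\tilde f,\qquad(X+v\,\partial_1)v=g .
\end{equation}
Here $\tilde f$ and $g$ are the values of $f/\lambda$ and $R_h(\nu)/\lambda$ at $(q,u(q))$. The functions $v$, $\tilde f$ and $g$ are of class $C^{1/2}\cap\Sc$. Since $v(q_0)=0$, we may assume that $|v|\le1$. If the rank is one, the same formulas hold with $\nu=0$ in any coordinates, and only Step 3 is needed.

\smallskip
{\it Step 1: a comparison principle.} For a constant $\kappa$, consider the smooth vector field $\Xi_\kappa=X+y\,\partial_1+\kappa\,\partial_y$ in the variables $(q,y)\in\R^n\times\R$. For every test function $\varphi(q,y)$,
\[
-\int_{\{y<v(q)\}}\mathrm{div}(\varphi\,\Xi_\kappa)\,dq\,dy=\big\langle(X+v\,\partial_1)v-\kappa,\ \varphi(\cdot,v)\big\rangle=\int(g-\kappa)\,\varphi(q,v(q))\,dq .
\]
The first equality is the divergence theorem if $v$ is smooth. It extends to $v\in\Sc$ by Lemma \ref{calculus}.

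Suppose that $\kappa\le g$ on an open set $U$. Then the indicator function of $\{y<v\}$ has nonnegative distributional derivative along $\Xi_\kappa$ over $U$. In a flow box one sees that no forward orbit over $U$ can go from the open set $\{y<v\}$ to the open set $\{y>v\}$. By continuity of the flow, forward orbits over $U$ preserve the inequality $y\le v(q)$. In the same way, if $\kappa\ge g$ on $U$, they preserve the inequality $y\ge v(q)$.

\smallskip
{\it Step 2: a gain of regularity.} Let $\mathbf e=(1,0,\dots,0)$. We claim that there is a constant $K$ such that
\begin{equation}\label{gain}
|v(q+s\mathbf e)-v(q)|\le Ks^{3/5}
\end{equation}
for $q$ near $q_0$ and small $s>0$. Suppose that $\delta=|v(q+s\mathbf e)-v(q)|>Ks^{3/5}$, with $K\ge1$. The second equation in \eqref{reduced} is unchanged when $(X,v)$ is replaced by $(-X,-v)$. So we may assume that $\delta=v(q)-v(q+s\mathbf e)$. Put $T=2s/\delta$. Then $s\le T\le2s^{2/5}$, and $T^{3/2}\le3\delta/K$.

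Consider the orbits of the fields $\Xi_\kappa$, with $|\kappa|\le\sup|g|+1$, that start on the graph of $v$ over $q$ or $q+s\mathbf e$. Up to time $T$ they stay over a ball of radius $CT$ centered at $q$. On this ball $|g-g(q)|\le C_1T^{1/2}$. Put $\kappa_\pm=g(q)\pm C_1T^{1/2}$. Let $(c_-,y_-)$ be the orbit of $\Xi_{\kappa_-}$ that starts on the graph over $q$. Let $(c_+,y_+)$ be the orbit of $\Xi_{\kappa_+}$ that starts on the graph over $q+s\mathbf e$. If $K\ge12C_1$, Step 1 gives
\[
v(c_-(t))-v(c_+(t))\ \ge\ y_-(t)-y_+(t)=\delta-2C_1T^{1/2}t\ \in\ [\delta/2,\delta],\qquad0\le t\le T .
\]
The difference $z=c_+-c_-$ satisfies $z(0)=s\mathbf e$ and $\dot z=X(c_+)-X(c_-)-(y_--y_+)\mathbf e$. By Gronwall's lemma $|z|\le Cs$, and hence
\[
z(t)=\Big(s-\int_0^t(y_--y_+)\Big)\mathbf e+O(sT).
\]
The coefficient of $\mathbf e$ vanishes at some $t\le T$. At that time, since $v\in C^{1/2}$, we get $\delta/2\le C(sT)^{1/2}$. This means that $\delta\le C's^{2/3}$, with $C'$ independent of $K$. For $K\ge C'$ this contradicts the choice of $\delta$, and \eqref{gain} follows.

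\smallskip
{\it Step 3: an anisotropic commutator.} Write $z=(z^1,z')$ and put
\[
\tilde\vartheta_\eps(z)=\eps^{-1-6(n-1)/5}\,\vartheta\big(z^1/\eps,\ z'/\eps^{6/5}\big),\qquad u_\eps=u*\tilde\vartheta_\eps .
\]
Testing the first equation in \eqref{reduced} with $\varphi=\tilde\vartheta_\eps(x-\cdot)$, we obtain
\begin{multline*}
(\tilde f*\tilde\vartheta_\eps)(x)-\big((X+v\,\partial_1)u_\eps\big)(x)\\
=\big\langle\partial_iu,(X^i-X^i(x))\varphi\big\rangle+\big\langle\partial_1u,(v-v(x))\varphi\big\rangle .
\end{multline*}
On the support of $\varphi$ we have $u-u(x)=O(\eps^{1/2})$ and $X-X(x)=O(\eps)$. An integration by parts shows that the first term is $O(\eps^{1/2}\cdot\eps\cdot\eps^{-6/5})=O(\eps^{3/10})$.

For the second term we use Young's inequality \cite{Yo}. It says that, for functions of one variable with $g_1$ smooth and $g_2$ supported in an interval of length $2\eps$,
\[
\Big|\int g_2\,g_1'\Big|\le C\eps^{11/10}\,|g_1|_{1/2}\,|g_2|_{3/5},
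\]
where $|\cdot|_\gamma$ is the H\"older seminorm of exponent $\gamma$. By \eqref{gain}, and since $v\in C^{1/2}$, we have $v-v(x)=O(\eps^{3/5})$ on the support of $\varphi$. So, on each line parallel to $\mathbf e$, the function $g_2=(v-v(x))\varphi$ satisfies $|g_2|_{3/5}\le C\eps^{-1-6(n-1)/5}$. The lines that meet the support of $\varphi$ form a set of measure $O(\eps^{6(n-1)/5})$. Hence the second term is $O(\eps^{1/10})$ when $u$ is replaced by any of its mollifications, with a uniform constant. By \eqref{pairing}, the same bound holds for $u$.

We conclude that $(X+v\,\partial_1)u_\eps\to\tilde f$ uniformly near $q_0$. Multiplying by $\lambda(q,u)$, we get $Z_u\cdot\nabla u_\eps\to f_u$ uniformly, and Lemma \ref{lift} gives $(i)$.
\end{proof}

\section{Examples}\label{sec4}

We apply the results to systems whose algebroid description is given in \cite[Section 4]{BMMP}.

\subsection{Unconstrained systems}

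\begin{example}[Geodesic vector fields]
Let $Q$ be a riemannian manifold, $E=\R\times TQ$, and $H$ the kinetic energy. The metric identifies $\alpha$ with the vector field $X=R_h^\alpha$, and the Hamilton-Jacobi equation is $\nabla_XX=0$.

Let $X$ be of class $C^\gamma$ with $\gamma>1/2$. By Theorem \ref{main}, $\nabla_XX=0$ holds in the sense of distributions if and only if all the integral curves of $X$ are geodesics. The shear fields of the introduction show that such a solution may be nowhere differentiable.

If $\dim Q\ge3$, Theorem \ref{flex} shows that every continuous vector field is a uniform limit of solutions of class $C^{1/2}\cap\Sc$. Some of these have integral curves that are not geodesics. On a surface, by Theorem \ref{ranktwo}, the integral curves of a nowhere vanishing solution of this class are always geodesics.
\end{example}

\begin{example}[Motion with friction]
Add to the previous system the linear force given by $K$ times the identity of $TQ$, with a constant $K>0$. The Hamilton-Jacobi equation becomes
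\[
\nabla_XX+KX=0 .
\]
Suppose that $Q$ is compact, without boundary, and of dimension at least three.

If $\omega$ satisfies \eqref{dini}, the only solution of class $C^\omega$ is $X=0$. Indeed, every maximal integral curve $c$ is defined on $\R$, and Theorem \ref{main} gives $|X(c(t))|=e^{-Kt}|X(c(0))|$. This is bounded as $t\to-\infty$ only if $X(c(0))=0$. If $\omega$ violates \eqref{dini}, the solutions of class $C^\omega\cap\Sc$ are dense in the space of continuous vector fields. So the solution set passes from a single point to a dense set exactly at the threshold \eqref{dini}.
\end{example}

\subsection{Nonholonomic systems}

\begin{example}[The ball on a rotating table]
For the homogeneous ball on a table with angular velocity $\Omega(t)$, the base is $\R^3$, with coordinates $(t,q^1,q^2)$. The image of the anchor is spanned by
\[
\frac{\partial}{\partial t}-\Omega(t)q^2\frac{\partial}{\partial q^1}+\Omega(t)q^1\frac{\partial}{\partial q^2},\qquad\frac{\partial}{\partial q^1},\qquad\frac{\partial}{\partial q^2},
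\]
and $H$ is a positive definite quadratic form (see \cite[Section 4.2]{BMMP}). So $h$ is regular and the anchor has rank three. For this system the Hamilton-Jacobi theorem holds in $C^\omega\cap\Sc$ if and only if $\omega$ satisfies \eqref{dini}.
\end{example}

\begin{example}[The vertical rolling disk]
For the vertical disk with linear external forces, $Q=\R^2\times S^1\times S^1$ has dimension four. The image of the anchor is the constraint distribution, which has rank two and is not integrable (see \cite[Section 4.3]{BMMP}). The vector field $R_h^\alpha$ vanishes only where $\alpha$ does. By Theorem \ref{ranktwo}, the Hamilton-Jacobi theorem holds for all nowhere vanishing sections of class $C^{1/2}\cap\Sc$. Thus the behavior at the exponent $1/2$ is governed by the rank of the anchor, and not by the dimension of $Q$.
\end{example}

\section{Conclusions and future work}\label{sec5}

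The Hamilton-Jacobi theorem on skew-symmetric algebroids with a $1$-cocycle holds for sections with modulus of continuity $\omega$ precisely when $\omega(r)/r$ is square integrable near $0$. The threshold is the same for all regular systems whose anchor has rank at least three, whatever their forces or constraints. Beyond it, the distributional equation places no restriction on the uniform limits of its solutions.

Some related questions are not settled here. For anchors of rank two we have shown that the exponent $1/2$ suffices away from the zeros of $R_h^\alpha$. We have not determined the optimal modulus in that case, and it may depend on the system. We do not know whether the implication from $(i)$ to $(ii)$ holds in the whole class $\Sc$. It would also be interesting to know how much less regularity is needed when $h\circ\alpha$ is a $1$-cocycle of a general skew-symmetric algebroid.

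\end{document}
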